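\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Real interpolation of weighted tent spaces]{Real interpolation of weighted tent spaces by a level set decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B35 (Primary); 46B70, 46E30 (Secondary)}
\keywords{Weighted tent spaces, $Z$-spaces, real interpolation, Hardy--Littlewood--Sobolev embeddings}

\begin{document}

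\begin{abstract}
We give a short, self-contained proof of Amenta's theorem that the real interpolants of weighted tent spaces with distinct regularity parameters are $Z$-spaces.
The $K$-functional is estimated directly, using a covering argument and geometric series.
One argument handles all finite positive exponents, on any metric measure space which is doubling and reverse doubling.
We also obtain the Hardy--Littlewood--Sobolev embeddings of weighted tent spaces from a pointwise inequality.
\end{abstract}

\maketitle
\tableofcontents

The weighted tent spaces $T^{p,q}_s$ arise from the tent spaces of Coifman, Meyer, and Stein \cite{CMS85} by inserting a power weight; see Hofmann, Mayboroda, and McIntosh \cite[\S 8.3]{HMM11}.
Amenta \cite[Theorems 2.4 and 2.9]{A18} discovered that
\begin{equation}\label{intro}
	(T^{p_0,q}_{s_0}, T^{p_1,q}_{s_1})_{\theta,p_\theta} = Z^{p_\theta,q}_{s_\theta} \qquad (s_0 \neq s_1),
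\end{equation}
where the $Z$-spaces, defined by Whitney averages, are those of Barton and Mayboroda \cite{BM16}.
He proved this for $p_0,p_1,q \in (1,\infty)$ on unbounded AD-regular spaces, and for $p_0,p_1 \in (0,\infty)$ and $q \in [1,\infty)$ on $\RR^n$.
The first case uses a projection from a Bochner space onto the tent space, the Lions--Peetre theorem, Gilbert's theorem on weighted $L^q$ spaces, and change of aperture.
The second needs in addition the power theorem, a density argument, the interpolation of $Z$-spaces from \cite{BM16}, and reiteration.

Amenta and Auscher \cite[Theorem 2.30]{AA18} take \eqref{intro} as their starting point in treating infinite exponents, which we do not consider in this identity.
For $p_0 = p_1$, Auscher, Bechtel, and Haardt \cite[Proposition 4.4]{ABH25} and Haardt \cite{H26} interpolate more general tent spaces on $\RR^n$ by nesting them between $Z$-spaces with an extra index, whose interpolants they compute first.
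Matrix-weighted spaces are studied by Bai, Guo, and Xu \cite[\S 6.3]{BGX26}.

In Theorem \ref{rint} we prove \eqref{intro} for all $p_0,p_1,q \in (0,\infty)$, on a class of spaces containing every unbounded AD-regular space.
This covers both of Amenta's theorems.
The idea is to cut the half-space into Whitney cells, and to sort the cells into layers according to the ratio of their contributions to the two endpoint quasi-norms.
Since $s_0 \neq s_1$, the contributions of one layer to one cone are lacunary, so it does not matter which $\ell^r$ quasi-norm is used to add them up.
But the difference between a tent space and a $Z$-space is just such a choice of $r$.
The proof quotes no theorem about tent spaces or interpolation.
It uses no maximal function, duality, change of aperture, or reiteration, and it does not distinguish $p_0 = p_1$ from $p_0 \neq p_1$.

The ingredients have precedents.
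Splitting a function according to such a ratio is the classical way to interpolate weighted Lebesgue spaces (see \cite[\S 5.5]{BL76} and \cite{F78}), and Lemma \ref{power} is a case of the power theorem \cite[Theorem 3.11.6]{BL76}, which is also used in \cite{A18}.
Replacing a lacunary sum over cubes by its largest term is a device from nonlinear approximation, used by Temlyakov \cite{T98} and by Cohen, DeVore, and Hochmuth \cite{CDH00}.
Hern\'andez and Vera \cite{HV11} apply it to the interpolation of Triebel--Lizorkin spaces, and theirs is the closest method that we know of.
Here the device is applied to the level sets of the ratio, which gives a two-sided bound for the $K$-functional in one step (Proposition \ref{Kest}).

The other principal result of \cite{A18} is the embedding
\begin{equation*}
	T^{p_0,q}_{s_0} \hookrightarrow T^{p_1,q}_{s_1} \qquad (s_0 - s_1 = 1/p_0 - 1/p_1 > 0),
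\end{equation*}
obtained there from atomic decomposition, duality, and convex reduction.
We prove it directly in Theorem \ref{emb}.
This part is independent of the interpolation theorem.

\subsection*{Notation}
The symbols $\lesssim$ and $\simeq$ denote inequality and equivalence up to constants depending only on the space $X$ and the fixed numerical parameters.
Functions are complex-valued, measurable, and identified when equal almost everywhere.
An empty supremum is $0$, an empty infimum is $\infty$, and $1/\infty = 0$.

\section{Preliminaries}

\subsection{Metric measure spaces}

Let $(X,d)$ be a nonempty metric space with a Borel measure $\mu$.
We assume throughout that the measures $V(x,r) := \mu(B(x,r))$ of open balls are positive and finite, and that $X$ is \emph{doubling}: $V(x,2r) \lesssim V(x,r)$ for all $x \in X$ and $r > 0$.
In particular $X$ is separable.
We call $X$ \emph{reverse doubling} if there is $\Lambda > 1$ such that
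\begin{equation*}
	V(x,\Lambda r) \geq 2V(x,r) \qquad (x \in X,\ r > 0).
\end{equation*}
An unbounded AD-regular space satisfies $V(x,r) \simeq r^n$ for some $n > 0$ and all $x$ and $r$, so it has both properties.

\subsection{Weighted tent spaces and \texorpdfstring{$Z$}{Z}-spaces}

Equip $X^+ := X \times (0,\infty)$ with the measure $d\mu(y) \, dt/t$, and regard $V$ as a function on $X^+$.
Fix $c_0 > 0$ and $c_1 > 1$.
Cones and Whitney regions are the sets
\begin{equation*}
	\Gamma(x) := \{(y,t) \in X^+ : d(x,y) < t\}, \qquad \Omega(x,t) := B(x,c_0 t) \times (t/c_1, c_1 t).
\end{equation*}
For $q \in (0,\infty)$ and a function $f$ on $X^+$, put
\begin{align*}
	\mc{A}^q f(x) &:= \bigg( \iint_{\Gamma(x)} |f(y,t)|^q \, \frac{d\mu(y)}{V(y,t)} \, \frac{dt}{t} \bigg)^{1/q}, \\
	\mc{W}^q f(x,t) &:= \bigg( \frac{1}{(c_1 - c_1^{-1}) \, t \, V(x,c_0 t)} \iint_{\Omega(x,t)} |f(y,\tau)|^q \, d\mu(y) \, d\tau \bigg)^{1/q}.
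\end{align*}

\begin{dfn}
For $p,q \in (0,\infty)$ and $s \in \RR$, the spaces $T^{p,q}_s$ and $Z^{p,q}_s = Z^{p,q}_s(X;c_0,c_1)$ consist of the functions $f$ on $X^+$ for which, respectively,
\begin{equation*}
	\norm{f}_{T^{p,q}_s} := \norm{\mc{A}^q(V^{-s} f)}_{L^p(X)} \quad \text{and} \quad \norm{f}_{Z^{p,q}_s} := \norm{\mc{W}^q(V^{-s} f)}_{L^p(X^+)}
\end{equation*}
are finite.
\end{dfn}

\subsection{Whitney cells}

Let $\varepsilon := \min(1,c_0)/4$.
For each scale $\ell \in \{c_1^k : k \in \ZZ\}$, choose a maximal set $\{x_i\} \subset X$ of points with mutual distances at least $2\varepsilon\ell$.
This set is countable, the balls $B(x_i,\varepsilon\ell)$ are disjoint, and the balls $B(x_i,2\varepsilon\ell)$ cover $X$.
Assign the points of $B(x_i,\varepsilon\ell)$ to $x_i$, and each remaining point to the first $x_i$ at distance less than $2\varepsilon\ell$.
This partitions $X$ into Borel sets $Q$ with centres $x_Q$ such that
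\begin{equation*}
	B(x_Q,\varepsilon\ell) \subset Q \subset B(x_Q,2\varepsilon\ell).
\end{equation*}
Let $\mc{D}$ be the collection of all these sets, each labelled with its scale $\ell_Q$.
No nesting between scales is needed.
With $\kappa := 1 + (1+c_0)c_1^2$, define
\begin{equation*}
	\overline{Q} := Q \times [\ell_Q, c_1\ell_Q), \qquad Q^* := B(x_Q,\kappa\ell_Q), \qquad Q^\sharp := Q^* \times (\ell_Q/c_1, c_1^2 \ell_Q).
\end{equation*}
The \emph{cells} $\overline{Q}$ partition $X^+$, and $\overline{Q} \subset Q^\sharp$.
They have the following properties.

\begin{enumerate}
	\item[(G1)] If $(x,t) \in \overline{Q}$, then $\overline{Q} \subset \Gamma(x) \cap \Omega(x,t)$.
	\item[(G2)] If $\overline{Q}$ meets $\Gamma(x)$, then $x \in Q^*$. If $\overline{Q}$ meets $\Omega(x,t)$, then $(x,t) \in Q^\sharp$.
	\item[(G3)] We have $\mu(Q) \simeq \mu(Q^*) \simeq V(x,t)$ for $(x,t) \in Q^\sharp$. The balls $Q^*$ of any one scale have bounded overlap, and hence so do the sets $Q^\sharp$, $Q \in \mc{D}$.
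	\item[(G4)] If $X$ is reverse doubling and $C \geq 1$, then the number of $Q \in \mc{D}$ with $x \in Q^*$ and $\nu \leq \mu(Q) \leq C\nu$ is bounded uniformly in $x \in X$ and $\nu > 0$.
\end{enumerate}

Indeed, (G1) and (G2) follow from the triangle inequality, since any two points of $Q$ are at distance less than $\min(1,c_0)\ell_Q$.
If $x \in Q^*$, then
\begin{equation*}
	B(x_Q,\varepsilon\ell_Q) \subset Q \subset Q^* \subset B(x,2\kappa\ell_Q) \subset B(x_Q,3\kappa\ell_Q),
\end{equation*}
and by doubling these sets all have measure comparable to $V(x,\ell_Q)$.
As the sets $Q$ of one scale are disjoint, this gives (G3).
Finally, under reverse doubling only boundedly many scales $\ell$ satisfy $V(x,\ell) \simeq \nu$, so (G4) follows from (G3).

For fixed $q \in (0,\infty)$ and any $s \in \RR$, write
\begin{equation*}
	a_Q^s(f) := \mu(Q)^{-s} \bigg( \iint_{\overline{Q}} |f(y,t)|^q \, \frac{d\mu(y)}{\mu(Q)} \, \frac{dt}{t} \bigg)^{1/q}.
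\end{equation*}

\begin{lem}\label{cells}
	For all $p \in (0,\infty)$, $s \in \RR$, $x \in X$, and all functions $f$ on $X^+$,
	\begin{gather}
		\sup_{Q \ni x} a_Q^s(f) \lesssim \mc{A}^q(V^{-s} f)(x) \lesssim \bigg( \sum_{Q : \, x \in Q^*} a_Q^s(f)^q \bigg)^{1/q}, \label{cone} \\
		\norm{f}_{Z^{p,q}_s}^p \simeq \sum_{Q \in \mc{D}} \mu(Q) \, a_Q^s(f)^p. \label{Zdisc}
	\end{gather}
\end{lem}

\begin{proof}
	By (G3) we may replace $V$ by $\mu(Q)$ on $Q^\sharp$.
	The two bounds in \eqref{cone} then follow from (G1) and (G2) respectively.
	In the same way, using the bounded overlap of the sets $Q^\sharp$ to pass from $q$-th to $p$-th powers,
	\begin{equation*}
		\sum_{Q} \one_{\overline{Q}} \, a_Q^s(f)^p \lesssim \big(\mc{W}^q(V^{-s} f)\big)^p \lesssim \sum_{Q} \one_{Q^\sharp} \, a_Q^s(f)^p.
	\end{equation*}
	Both $\overline{Q}$ and $Q^\sharp$ have measure comparable to $\mu(Q)$, so integration gives \eqref{Zdisc}.
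\end{proof}

\section{Interpolation and embeddings}

\subsection{Real interpolation}

The goal of this subsection is the following theorem.

\begin{thm}\label{rint}
	Suppose that $X$ is doubling and reverse doubling.
	Let $p_0,p_1,q \in (0,\infty)$, $s_0 \neq s_1 \in \RR$, and $\theta \in (0,1)$, and put
	\begin{equation*}
		\frac{1}{p} := \frac{1-\theta}{p_0} + \frac{\theta}{p_1}, \qquad s := (1-\theta)s_0 + \theta s_1.
	\end{equation*}
	Then for all $c_0 > 0$ and $c_1 > 1$ we have, with equivalent quasi-norms,
	\begin{equation*}
		(T^{p_0,q}_{s_0}, T^{p_1,q}_{s_1})_{\theta,p} = Z^{p,q}_s(X;c_0,c_1).
	\end{equation*}
\end{thm}

We keep these hypotheses for the rest of the subsection, and abbreviate $T_i := T^{p_i,q}_{s_i}$.
Taking infima over all decompositions $f = f_0 + f_1$ with $f_i \in T_i$, let
\begin{align*}
	K(t,f) &:= \inf \max\big( \norm{f_0}_{T_0}, \, t \norm{f_1}_{T_1} \big), \\
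	L(\lambda,f) &:= \inf \max\big( \norm{f_0}_{T_0}^{p_0}, \, \lambda \norm{f_1}_{T_1}^{p_1} \big).
\end{align*}
The first is the usual $K$-functional up to a factor of $2$, so the quasi-norm of $(T_0,T_1)_{\theta,p}$ may be taken to be
\begin{equation*}
	\norm{f}_{\theta,p} := \bigg( \int_0^\infty \big( t^{-\theta} K(t,f) \big)^p \, \frac{dt}{t} \bigg)^{1/p}.
\end{equation*}
Set $\eta := \theta p/p_1$, so that $1 - \eta = (1-\theta)p/p_0$ and $\eta \in (0,1)$.
The next lemma is a standard change of variables, which we carry out in Section \ref{deferred}.

\begin{lem}\label{power}
	For all $f$ we have $\norm{f}_{\theta,p}^p \simeq \sum_{j \in \ZZ} 2^{-j\eta} L(2^j,f)$.
\end{lem}

Fix a function $f$ for which every $a_Q^0(f)$ is finite.
By Lemma \ref{cells}, all functions in $T_0 + T_1$ and all functions in $Z^{p,q}_s$ have this property.
Put
\begin{equation*}
	u_Q := a_Q^{s_0}(f)^{p_0}, \qquad v_Q := a_Q^{s_1}(f)^{p_1}, \qquad w_Q := a_Q^s(f)^p = u_Q^{1-\eta} v_Q^{\eta}.
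\end{equation*}
For $m \in \ZZ$ define the \emph{layer} $\mc{L}_m$ and its \emph{mass} $z_m$ by
\begin{equation*}
	\mc{L}_m := \{ Q \in \mc{D} : w_Q > 0, \ 2^m \leq u_Q/v_Q < 2^{m+1} \}, \qquad z_m := \sum_{Q \in \mc{L}_m} \mu(Q) w_Q.
\end{equation*}
The layers are disjoint, and $f$ vanishes almost everywhere on $\overline{Q}$ if $Q$ belongs to no layer.
From the definitions,
\begin{equation}\label{onlayer}
	u_Q \simeq 2^{m\eta} w_Q \quad \text{and} \quad v_Q \simeq 2^{m(\eta - 1)} w_Q \qquad (Q \in \mc{L}_m).
\end{equation}
The hypothesis $s_0 \neq s_1$ and reverse doubling are used only in the next lemma.

\begin{lem}[Lacunarity]\label{lacunary}
	Let $r \in (0,\infty)$, $m \in \ZZ$, and $x \in X$.
	For every family $\mc{F} \subset \{Q \in \mc{L}_m : x \in Q^*\}$,
	\begin{equation*}
		\sum_{Q \in \mc{F}} w_Q^r \lesssim_r \sup_{Q \in \mc{F}} w_Q^r.
	\end{equation*}
\end{lem}

\begin{proof}
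	Let $k \in \ZZ$, and consider those $Q \in \mc{F}$ with $2^k \leq w_Q < 2^{k+1}$.
	By \eqref{onlayer}, $k$ and $m$ determine $u_Q$ and $v_Q$ up to bounded factors.
	Since
	\begin{equation*}
		\mu(Q)^{s_1 - s_0} = u_Q^{1/p_0} v_Q^{-1/p_1}
	\end{equation*}
	and $s_0 \neq s_1$, they also determine $\mu(Q)$ up to a bounded factor.
	By (G4), there are only boundedly many such $Q$.
	Thus, with $S := \sup_{Q \in \mc{F}} w_Q$, the sum is at most a constant times $\sum_{k : \, 2^k \leq S} 2^{kr} \lesssim_r S^r$.
\end{proof}

\begin{prop}\label{Kest}
	Let $\delta := \frac{1}{2}\min(\eta,1-\eta)$.
	Then for all $j \in \ZZ$,
	\begin{equation}\label{twosided}
		z_j \lesssim 2^{-j\eta} L(2^j,f) \lesssim \sum_{m \in \ZZ} 2^{-\delta|j-m|} z_m.
	\end{equation}
\end{prop}

\begin{proof}
	\textbf{Lower bound.}
	Take any decomposition $f = f_0 + f_1$, and let $x \in Q \in \mc{L}_j$.
	We have $a_Q^0(f) \lesssim a_Q^0(f_i)$ for at least one $i \in \{0,1\}$.
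	By \eqref{cone}, it follows that $u_Q \lesssim \mc{A}^q(V^{-s_0} f_0)(x)^{p_0}$ or $v_Q \lesssim \mc{A}^q(V^{-s_1} f_1)(x)^{p_1}$.
	In either case \eqref{onlayer} gives
	\begin{equation*}
		2^{j\eta} w_Q \lesssim \mc{A}^q(V^{-s_0} f_0)(x)^{p_0} + 2^j \mc{A}^q(V^{-s_1} f_1)(x)^{p_1}.
	\end{equation*}
	By Lemma \ref{lacunary} with $r = 1$, this remains true when $w_Q$ is replaced by the sum $\sum_{Q \in \mc{L}_j} \one_Q(x) w_Q$.
	Integrating in $x$ yields $2^{j\eta} z_j \lesssim \norm{f_0}_{T_0}^{p_0} + 2^j \norm{f_1}_{T_1}^{p_1}$, as required.

	\textbf{Upper bound.}
	Let $f_0$ be the restriction of $f$ to the union of the cells $\overline{Q}$ with $Q \in \bigcup_{m \leq j} \mc{L}_m$, and let $f_1 := f - f_0$.
	Define
	\begin{equation*}
		G(x) := \sum_{m \in \ZZ} 2^{-\delta|j-m|} \sum_{Q \in \mc{L}_m} \one_{Q^*}(x) w_Q.
	\end{equation*}
	By (G3), $\int_X G \, d\mu$ is comparable to the right hand side of \eqref{twosided}.
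	Moreover $w_Q \leq 2^{\delta|j-m|} G(x)$ whenever $Q \in \mc{L}_m$ and $x \in Q^*$.
	So \eqref{cone}, \eqref{onlayer}, and Lemma \ref{lacunary} with $r = q/p_0$ give
	\begin{align*}
		\mc{A}^q(V^{-s_0} f_0)(x)^q
		&\lesssim \sum_{m \leq j} \ \sum_{Q \in \mc{L}_m : \, x \in Q^*} \big(2^{m\eta} w_Q\big)^{q/p_0} \\
		&\lesssim \sum_{m \leq j} \big( 2^{m\eta} 2^{\delta(j-m)} G(x) \big)^{q/p_0}
		\lesssim \big( 2^{j\eta} G(x) \big)^{q/p_0},
	\end{align*}
	because $\delta < \eta$.
	Likewise, with $r = q/p_1$ and because $\delta < 1 - \eta$,
	\begin{equation*}
		\mc{A}^q(V^{-s_1} f_1)(x)^q \lesssim \sum_{m > j} \big( 2^{m(\eta-1)} 2^{\delta(m-j)} G(x) \big)^{q/p_1} \lesssim \big( 2^{j(\eta-1)} G(x) \big)^{q/p_1}.
	\end{equation*}
	Hence both $\norm{f_0}_{T_0}^{p_0}$ and $2^j \norm{f_1}_{T_1}^{p_1}$ are at most a constant times $2^{j\eta} \int_X G \, d\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rint}]
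	Sum \eqref{twosided} over $j$.
	Together with Lemma \ref{power} and \eqref{Zdisc}, this gives
	\begin{equation*}
		\norm{f}_{\theta,p}^p \simeq \sum_{j \in \ZZ} 2^{-j\eta} L(2^j,f) \simeq \sum_{m \in \ZZ} z_m = \sum_{Q \in \mc{D}} \mu(Q) w_Q \simeq \norm{f}_{Z^{p,q}_s}^p. \qedhere
	\end{equation*}
\end{proof}

\begin{rmk}
	Reverse doubling cannot simply be omitted.
	If $X$ is a single point of mass $1$, then $T^{p,q}_s = L^q(dt/t)$ for all $p$ and $s$, while \eqref{Zdisc} shows that $Z^{p,q}_s$ is a different space when $p \neq q$.
\end{rmk}

\subsection{Hardy--Littlewood--Sobolev embeddings}

Here $X$ is only assumed to be doubling, and infinite exponents are allowed.
For $p < \infty$, the space $T^{p,\infty}_s$ is defined as before, with $\mc{A}^\infty f(x)$ the essential supremum of $|f|$ on $\Gamma(x)$.
We set $\norm{f}_{T^{\infty,\infty}_s} := \norm{V^{-s} f}_{L^\infty(X^+)}$.
For a ball $B$ let $T(B) := \{(y,t) \in X^+ : B(y,t) \subset B\}$, and for $q < \infty$ put
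\begin{equation*}
	\norm{f}_{T^{\infty,q}_{s;\alpha}} := \sup_B \mu(B)^{-\alpha - 1/q} \norm{V^{-s} f}_{L^q(T(B))}, \qquad T^{\infty,q}_s := T^{\infty,q}_{s;0}.
\end{equation*}
The following contains \cite[Theorem 2.19]{A18}.
Our proof is modelled on Hedberg's treatment of Riesz potentials \cite{He72}; compare Jawerth's proof of the Triebel--Lizorkin embeddings \cite{J77}.

\begin{thm}\label{emb}
	Suppose that $X$ is doubling, and let $p_0,q \in (0,\infty]$ and $s_0,s_1 \in \RR$.
	\begin{enumerate}
		\item[(i)] If $p_0 < p_1 \leq \infty$ and $s_0 - s_1 = 1/p_0 - 1/p_1$, then $T^{p_0,q}_{s_0} \hookrightarrow T^{p_1,q}_{s_1}$.
		\item[(ii)] If $q < \infty$, $\alpha \geq 0$, and $s_0 - s_1 = \alpha + 1/p_0$, then $T^{p_0,q}_{s_0} \hookrightarrow T^{\infty,q}_{s_1;\alpha}$.
	\end{enumerate}
\end{thm}

\begin{proof}
	Multiplying $f$ by $V^{-s_0}$ and by a constant, we may assume that $s_0 = 0$ and $\norm{f}_{T^{p_0,q}_0} = 1$.

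	\textbf{Step 1.}
	Suppose $p_0 < \infty$, and fix $x$ with $\mc{A}^q f(x) < \infty$.
	For $k \in \ZZ$ let
	\begin{equation*}
		R_k := \{(y,t) \in \Gamma(x) : 2^k \leq V(y,t) < 2^{k+1}\}, \qquad b_k := \mc{A}^q(\one_{R_k} f)(x) \leq \mc{A}^q f(x).
	\end{equation*}
	We claim that $b_k \lesssim 2^{-k/p_0}$, and we may assume $b_k > 0$.

	First let $q < \infty$, and put $g := \mc{A}^q(\one_{R_k} f)$.
	Then $g \leq b_k$ everywhere because $R_k \subset \Gamma(x)$, and Tonelli's theorem gives
	\begin{equation*}
		\int_X g^q \, d\mu = \iint_{R_k} |f|^q \, d\mu \, \frac{dt}{t} \geq 2^k b_k^q.
	\end{equation*}
	Also $g$ vanishes outside the union of the concentric balls $B(x,2t)$ with $(y,t) \in R_k$.
	Each of these has measure at most $V(y,3t) \leq C2^k$, and hence so does their union.
	The set $E := \{g^q \geq b_k^q/(2C)\}$ therefore satisfies $2^k b_k^q \leq \mu(E) b_k^q + 2^{k-1} b_k^q$, so $\mu(E) \geq 2^{k-1}$.
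	Since $g \leq \mc{A}^q f$, we conclude that $2^k b_k^{p_0} \lesssim \int_E g^{p_0} \, d\mu \leq 1$.

	Now let $q = \infty$.
	By Tonelli's theorem, for almost every $(y,t)$ we have $|f(y,t)| \leq \mc{A}^\infty f(z)$ for almost every $z \in B(y,t)$.
	Integrating in $z$ gives $V |f|^{p_0} \leq 1$ almost everywhere.
	This proves the claim, and also the case $p_1 = q = \infty$ of (i).

	\textbf{Step 2.}
	Suppose $p_0 < p_1 < \infty$, so that $\sigma := -s_1 = 1/p_0 - 1/p_1$ lies in $(0,1/p_0)$.
	By Step 1, for almost every $x$,
	\begin{equation*}
		\mc{A}^q(V^\sigma f)(x) \lesssim \norm{ \Big( 2^{k\sigma} \min\big( \mc{A}^q f(x), 2^{-k/p_0} \big) \Big)_{k} }_{\ell^q(\ZZ)} \lesssim \mc{A}^q f(x)^{p_0/p_1},
	\end{equation*}
	since the sequence decays geometrically on both sides of $2^k = \mc{A}^q f(x)^{-p_0}$.
	Integrating the $p_1$-th power proves (i) for $p_1 < \infty$.

	\textbf{Step 3.}
	It remains to prove (ii), whose case $\alpha = 0$ is the rest of (i).
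	If $p_0 < q$, Step 2 embeds $T^{p_0,q}_0$ into $T^{q,q}_{1/q - 1/p_0}$, so it suffices to treat $p_0 \geq q$.
	For every ball $B$ we then have
	\begin{equation*}
		\norm{f}_{L^q(T(B))} \leq \mu(B)^{1/q - 1/p_0}.
	\end{equation*}
	For $p_0 = \infty$ this is the definition of the quasi-norm.
	For $p_0 < \infty$ it follows from $\norm{f}_{L^q(T(B))} \leq \norm{\mc{A}^q f}_{L^q(B)}$ and H\"older's inequality.
	As $V \leq \mu(B)$ on $T(B)$ and $-s_1 = \alpha + 1/p_0 \geq 0$, we obtain $\norm{V^{-s_1} f}_{L^q(T(B))} \leq \mu(B)^{\alpha + 1/q}$.
\end{proof}

\section{A deferred proof}\label{deferred}

We prove the case of the power theorem used above by computing one integral in two ways.

\begin{proof}[Proof of Lemma \ref{power}]
	Let $D$ be the (closed) set of $(a,b) \in (0,\infty)^2$ for which no decomposition $f = f_0 + f_1$ satisfies both $\norm{f_0}_{T_0} < a$ and $\norm{f_1}_{T_1} < b$.
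	By the definitions of $K$ and $L$,
	\begin{equation*}
		(a,b) \in D \iff a \leq K(a/b,f) \iff a^{p_0} \leq L(a^{p_0}/b^{p_1},f).
	\end{equation*}
	Consider
	\begin{equation*}
		I := \iint_D a^{(1-\theta)p} \, b^{\theta p} \, \frac{da}{a} \, \frac{db}{b}.
	\end{equation*}
	In the variables $a$ and $t = a/b$ the integrand is $a^p t^{-\theta p}$.
	In the variables $\xi = a^{p_0}$ and $\lambda = a^{p_0}/b^{p_1}$ it is $\xi \lambda^{-\eta}$, and $\frac{d\xi}{\xi} \frac{d\lambda}{\lambda} = p_0 p_1 \frac{da}{a} \frac{db}{b}$.
	Integrating first in $a$, respectively in $\xi$, we find
	\begin{equation*}
		\frac{1}{p} \norm{f}_{\theta,p}^p = I = \frac{1}{p_0 p_1} \int_0^\infty \lambda^{-\eta} L(\lambda,f) \, \frac{d\lambda}{\lambda}.
	\end{equation*}
	Since $L(\cdot,f)$ is nondecreasing, the last integral is comparable to $\sum_{j \in \ZZ} 2^{-j\eta} L(2^j,f)$.
\end{proof}

\end{document}
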